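# The center of the category of tilting modules in arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tubbenhauer and Wedrich showed that the center of each block of tilting modules for $\mathrm{SL}_2$ in characteristic $p$ is a square-zero extension of the ground field by an infinite-dimensional ideal. We extend this to every simple, simply connected group. In every characteristic, the center of a block is an infinite-dimensional local algebra with nilpotent radical. In good characteristic, the radical $J$ of the whole center satisfies $J^{N+1}=0$, where $N$ is the number of positive roots, and $J^N\neq0$ exactly when $p$ is at least the Coxeter number. We prove corresponding results for $G_rT$ and $G_r$, for all $r$.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. Let $G$ be a simple, simply connected algebraic group over $k$, with maximal torus $T$, weight lattice $X$, root system $\Phi$ and Coxeter number $h$. Put $N=|\Phi^+|$. The center $Z(\mathcal C)$ of a category is the algebra of endomorphisms of its identity functor. We have
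$$Z(\operatorname{Tilt}G)=\prod_b Z_b,$$
where $b\subset X^+$ runs over the blocks of $G$.

### Known results

For $G=\mathrm{SL}_2$, Tubbenhauer and Wedrich [TW] used a quiver presentation to prove that
$$Z_b=k\oplus J_b,\qquad J_b^2=0,\qquad J_b\cong k^{\mathbb N}. \tag{1}$$
Their answer is printed as $k[X_v]/(X_vX_w)$. It must be read block by block, with infinite linear combinations of the $X_v$ allowed. They also treat $G_1T$ and $G_2T$ for $\mathrm{SL}_2$. Later work in rank one includes a presentation in the mixed quantum case [STWZ] and the center of the Temperley–Lieb algebra in characteristic zero [GM].

In higher rank the following is known.

- Haboush [Ha] constructed central elements of the distribution algebra.
- Partial coinvariant algebras occur in the center of the restricted enveloping algebra [MR, BG]. For $p\gg0$, that algebra also has a Koszul grading [AJS, Ri].
- For quantum groups in characteristic zero there are geometric results on centers [BL, LQ, BBSV].

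I know of no previous analogue of (1) for a simple group of rank at least two.

### New results

For $\lambda\in b$, write $\lambda+\rho=p^s\kappa$ with $\kappa\in X\setminus pX$, and put
$$d(b)=\#\{\alpha\in\Phi^+ : p\nmid\langle\kappa,\alpha^\vee\rangle\}.$$
Both $s$ and $d(b)$ depend only on $b$, and $1\le d(b)\le N$.

**Theorem A.** *For every block $b$ we have $Z_b=k\oplus J_b$, where $J_b$ is an ideal with the following properties.*

1. *For every $p$, the ideal $J_b$ is nilpotent, of index bounded in terms of $\Phi$ alone. Its annihilator in $Z_b$ is infinite-dimensional, and $J_b\cong k^{\mathbb N}$ as a vector space.*
2. *If $p$ is good for $G$, then $J_b^{\,d(b)+1}=0$.*
3. *We have $J_b^{\,d(b)}\ne0$ in each of these cases: (i) $d(b)=N$; (ii) $p>\max(h,d(b))$; (iii) $G=\mathrm{SL}_3$, with $p$ arbitrary.*

Every prime is good for $\mathrm{SL}_n$. For $\mathrm{SL}_2$ we have $d(b)=1$, so (1) is the rank-one case of Theorem A.

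For a group scheme $H$, let $\operatorname{Rep}H$ be its category of finite-dimensional modules. Let $J(H)\subset Z(\operatorname{Rep}H)$ be the ideal of elements acting as zero on all simple modules.

**Theorem B.** *Let $p$ be good, and let $H$ be $G$, $G_rT$ or $G_r$, with $r\geq1$. If $H=G_r$ and $G=\mathrm{SL}_n$, assume $p\nmid n$. Then*
$$J(H)^{N+1}=0,\qquad\text{and}\qquad J(H)^N\ne0\iff p\ge h .$$

The extra assumption for $G_r$ cannot simply be dropped. For $p=2$, the algebra $k[e,f]/(e^2,f^2)$ is a block of the restricted enveloping algebra of $\mathfrak{sl}_2$.

I do not obtain a presentation of $Z_b$ in higher rank, nor its exact nilpotency index outside the cases in A(3).

### Method

For each block we construct a nilpotent ideal in the relevant summand of the restricted enveloping algebra. We then show that $J_b$ kills every module annihilated by this ideal. The main tool is a finite-dimensional model of the singular localization functor of Bezrukavnikov, Mirković and Rumynin [BMR]. We prove the properties we need directly, so that they hold also for $p<h$.

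## 2. Preliminaries

We follow the conventions of [J]. The Borel subgroup $B$ has negative roots. The simple, Weyl and induced modules are $L(\lambda)$, $\Delta(\lambda)$ and $\nabla(\lambda)$, and $\chi(\lambda)$ is the Weyl character. We write $u=u(\mathfrak g)=\operatorname{Dist}(G_1)$, and identify $G/G_1$ with $G$ by the Frobenius map.

Modules are finite-dimensional unless stated otherwise. Central elements act on all rational modules, by local finiteness. The modules killed by a central element are closed under sums and subquotients.

**Lemma 2.1.** *Restriction $Z(\operatorname{Rep}G)\to Z(\operatorname{Tilt}G)$ is an isomorphism.*

*Proof.* We use the standard equivalence $K^b(\operatorname{Tilt}G)\cong D^b(\operatorname{Rep}G)$. An element of $Z(\operatorname{Tilt}G)$ acts termwise on complexes, hence on $\operatorname{Rep}G$. This gives surjectivity. Every module is the cohomology of a complex of tilting modules, hence a subquotient of a tilting module. This gives injectivity. ∎

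A central element acts by the same scalar on two simple modules having a nonsplit extension. Thus $Z_b=k\oplus J_b$, where $J_b=Z_b\cap J(G)$.

Until the end of Section 5 we allow $G$ to be connected reductive with simple, simply connected derived group. For $\lambda\in X$ put
$$\Phi_\lambda=\{\alpha\in\Phi: p\mid\langle\lambda+\rho,\alpha^\vee\rangle\}.$$
We use the following known facts.

**(F1)** [Do], [J, II.7.2]. Let $p^s$ be the largest power of $p$ dividing every $\langle\lambda+\rho,\alpha^\vee\rangle$. The block of $\lambda\in X^+$ is $(W\cdot\lambda+p^{s+1}\mathbb Z\Phi)\cap X^+$.

**(F2)** [J, II.9.22]. The simple $G_1$-modules with highest weights in $W\cdot\lambda+pX$ form a union of blocks. We write $\varepsilon_\lambda\in u$ for the corresponding central idempotent, which is $G$-invariant. If $\Phi_\lambda\neq\Phi$, the $G_1T$-block of $\lambda$ is infinite.

**(F3)** [J, II.3.18, II.10]. If $\Phi_\lambda=\Phi$, then $\varepsilon_\lambda u=\operatorname{End}_k(\mathrm{St})$, where $\mathrm{St}$ is the Steinberg module twisted by a character of $G$. For $G_1\subset H\subset G$, tensoring with $\mathrm{St}$ therefore identifies $\operatorname{Rep}(H/G_1)$ with $\varepsilon_\lambda\operatorname{Rep}H$.

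**(F4)** [NPV, §6.2]. If $p$ is good, $\Phi_\lambda$ is $W$-conjugate to the subsystem $\Phi_I$ generated by a set $I$ of simple roots.

**(F5)** [To]; see also [J, II.6.18]. For a parabolic subgroup $P$, in any characteristic, $H^i(G/P,\Omega^j)=0$ when $i\neq j$.

### Reductions

By (F3), every block is equivalent to a block with $s=0$ and the same $d(b)$. So in Theorem A we may assume $s=0$.

We have $\mathrm{GL}_n=(\mathrm{SL}_n\times\mathbb G_m)/\mu_n$. Hence $\mathrm{GL}_n$-modules of degree $i$ are the same as $\mathrm{SL}_n$-modules of central character $i\bmod n$. The same holds for the subgroups $G_rT$. Thus we may replace $\mathrm{SL}_n$ by $\mathrm{GL}_n$, except when $H=G_r$.

Outside type $A$, good primes do not divide the index of the root lattice in the weight lattice. For A(2), A(3) and Theorem B, we may therefore assume:

**(S)** *The prime $p$ is good, and $X/\mathbb Z\Phi$ has no $p$-torsion.*

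The next lemma does not require (S).

**Lemma 2.2.** *Let $H\subset G$ be a closed subgroup scheme, and let $\zeta\in Z(\operatorname{Rep}H)$. Let $G\to\mathrm{SL}(E)$ be a representation with scheme-theoretic kernel $K$. Suppose that $\zeta$ kills $E^{\otimes i}\otimes S$ for all $i\ge0$ and all simple $H$-modules $S$.*

*Then $\zeta$ kills $Y\otimes S$ whenever $S$ is simple and $K\cap H$ acts trivially on the $H$-module $Y$. If $K$ is the center of $G$, then $\zeta=0$.*

*Proof.* Every representation of a closed subgroup scheme of $\mathrm{SL}(E)$ is a subquotient of a sum of tensor powers of $E$. Applying this to $H/(K\cap H)$ proves the first claim.

Suppose $K$ is the center. Let $M$ be indecomposable, with a simple submodule $S$. The central diagonalizable group $K\cap H$ acts on $M$ by a single character, so it acts trivially on $M\otimes S^*$. Thus $\zeta$ kills $(M\otimes S^*)\otimes S$, which contains $M$. ∎

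## 3. A localization complex

Assume (S) throughout Sections 3–5.

Fix a class $W\cdot\lambda+pX$ with $\Phi_\lambda\neq\Phi$. By (F4), we can choose $\lambda$ restricted with $\Phi_\lambda=\Phi_I$. Let $P\supset B$ be the corresponding parabolic subgroup. Let $L$ be its Levi factor and $\mathfrak n$ the Lie algebra of its unipotent radical. Put
$$d=\dim G/P=\dim\mathfrak n .$$
Then $d=d(b)$ for each block $b$ in this class.

Hypothesis (S) has two consequences. First,
$$w\cdot\lambda\equiv\lambda\pmod{pX}\iff w\in W_I. \tag{2}$$
Indeed, $\mathbb Z\Phi\cap pX=p\mathbb Z\Phi$, and stabilizers in the affine Weyl group are generated by reflections.

Second, $\mathfrak n\cong(\mathfrak g/\mathfrak p)^*$ as $P$-modules. Indeed, the normalized invariant form of the derived group pairs opposite root vectors to $1$ or to the ratio of squared root lengths, and this ratio is prime to $p$. So $\Lambda^j\mathfrak n$ induces the bundle $\Omega^j$ on $G/P$.

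Choose a character $\nu\in\mathbb Z\Phi$ of $P$ whose line bundle on $G/P$ is very ample. For $m\ge0$, put
$$V_m=\operatorname{Ind}_B^P(\lambda+pm\nu),\qquad \nabla_m=\nabla(\lambda+pm\nu).$$
The module $V=V_0$ is a Steinberg module for $L$, twisted by a character. It is simple and projective over $u(\mathfrak l)$. Let $\theta\in u(\mathfrak l)$ be its block idempotent.

Let $D(P)$ and $D(G)$ be the bounded derived categories of rational modules with finite-dimensional cohomology. Idempotents split in these categories. Put $\Gamma=R\operatorname{Ind}_P^G$. By Kempf vanishing, $\Gamma V_m=\nabla_m$.

**Lemma 3.1.** *There is a central, $L$-invariant element $c\in U(\mathfrak l)$ whose image in $u(\mathfrak l)$ is $\theta$.*

*Proof.* We first recall the argument for Müller's theorem on blocks (cf. [BG]). Let $\widehat U$ be the completion of $U(\mathfrak l)$ at the augmentation ideal $\mathfrak m$ of its $p$-center. Lift $\theta$ to an idempotent $\hat\theta\in\widehat U$. The modules $\hat\theta\widehat U(1-\hat\theta)$ and $(1-\hat\theta)\widehat U\hat\theta$ vanish modulo $\mathfrak m$, so they vanish by Nakayama's lemma. Thus $\hat\theta$ is central.

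Taking the center commutes with this flat base change. Hence $\theta$ lies in the image of the center of $U(\mathfrak l)$.

The map from that center onto its image is a surjection of commutative rational $L$-algebras, and $\theta$ is invariant. By geometric reductivity of $L$, some positive power of $\theta$ lifts to an invariant. That power equals $\theta$. ∎

For a complex $Y$ of $P$-modules, let
$$C(Y)=\Lambda^\bullet\mathfrak n\otimes Y$$
be the Chevalley–Eilenberg complex, with $\Lambda^j\mathfrak n$ in degree $-j$. This defines a functor on $D(P)$.

The standard resolution $U(\mathfrak p)\otimes\Lambda^\bullet\mathfrak p\otimes Y$ of $Y$ is free over $U(\mathfrak n)$. Therefore the natural inclusion
$$C(Y)\longrightarrow U(\mathfrak l)\otimes_{U(\mathfrak p)}\bigl(U(\mathfrak p)\otimes\Lambda^\bullet\mathfrak p\otimes Y\bigr)$$
is a quasi-isomorphism. It is $P$-equivariant, where $P$ acts diagonally and by conjugation on enveloping algebras. Left multiplication by $c$ on the target is a $P$-equivariant chain map. It defines an endomorphism $c_Y$ of $C(Y)$, natural in $Y\in D(P)$ and compatible with shifts.

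Now let $Y$ be a module. The action of $\mathfrak l$ on $H_j(\mathfrak n,Y)$ is the differential of the action of $L$, so $c_Y$ acts there as $\theta$. Thus $c_Y^2-c_Y$ is zero on cohomology.

We shall use Kelly's **ghost lemma**: among complexes with cohomology in degrees $[-d,0]$, a composite of $d+1$ morphisms that are zero on cohomology is zero. Indeed, by induction, a composite of $j$ such morphisms factors through the truncation $\tau_{\le-j}$ of its target.

It follows that $c_Y^2-c_Y$ is nilpotent. Hence $\theta_Y=c_Y^{p^n}$ is an idempotent independent of $n\gg0$. Let $\mathcal K(Y)$ be its image. This is a functorial summand of $C(Y)$, with
$$H^{-j}\mathcal K(Y)=\theta H_j(\mathfrak n,Y).$$
For a $G$-module $M$, the composite $M\to C(M)\to\mathcal K(M)$ is adjoint to a natural map
$$\eta_M:M\longrightarrow\Gamma\mathcal K(M).$$

**Proposition 3.2.** *If $M=\varepsilon_\lambda M$, then $\eta_M$ is an isomorphism.*

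*Proof.* By (F5) and the tensor identity, each $\Gamma(\Lambda^j\mathfrak n\otimes M)[j]$ is concentrated in degree zero. The same then holds for $\Gamma C(M)$ and its summand $\mathcal E(M)=\Gamma\mathcal K(M)$. Thus $\mathcal E$ is an exact endofunctor of $\operatorname{Rep}G$.

*Characters.* For dominant $\mu\in W\cdot\lambda+pX$, Weyl's formula gives
$$\chi(\mu)\prod_{\alpha\in\Phi^+\setminus\Phi_I}(1-e^{-\alpha})=\sum_w(-1)^{\ell(w)}\chi_L(w\cdot\mu).$$
The sum runs over those $w$ for which $w\cdot\mu$ is $L$-dominant. There is one in each coset $W_Iw$.

The idempotent $\theta$ acts on the induced $L$-module of highest weight $w\cdot\mu$ as $1$ if $w\cdot\mu\equiv\lambda\pmod{pX}$, and as $0$ otherwise. By (2), exactly one term survives. Applying $\Gamma$ to it gives $(-1)^{\ell(w)}\chi(w\cdot\mu)=\chi(\mu)$.

By linearity, $\operatorname{ch}\mathcal E(M)=\operatorname{ch}M$ whenever $M=\varepsilon_\lambda M$. For a simple module $S$ in our class, $\eta_S$ is therefore either zero or an isomorphism.

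*One simple module in each block.* By (F1), each block in our class contains a weight $\mu\equiv\lambda\pmod{pX}$. The module $S=L(\mu)$ has a $P$-quotient isomorphic to $V$ over $P_1$. So $\theta(S/\mathfrak nS)\neq0$. The map $S\to\mathcal K(S)$ is then nonzero on $H^0$, and $\eta_S\ne0$.

*Propagation.* Let $0\to S\to M\to S'\to0$ be a nonsplit extension of simple modules, with $\eta_S$ invertible. If $\eta_{S'}=0$, then $\eta_M$ lands in $\mathcal E(S)$, and $\eta_S^{-1}\eta_M$ splits the extension. So $\eta_{S'}$ is invertible.

Nonvanishing of $\operatorname{Ext}^1_G$ between simple modules is symmetric [J, II.2.12]. Thus $\eta$ is invertible on all simple modules of our class. Exactness finishes the proof. ∎

The next proof adapts the Serre duality argument of [BKR] and [BMR].

**Proposition 3.3.** *Evaluation induces an isomorphism $\theta(\nabla_m/\mathfrak n\nabla_m)\cong V_m$. Moreover, $\operatorname{End}_{G_1}(\nabla_m)=k$.*

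*Proof.* Put $M=\nabla_m=\Gamma V_m$. Evaluation gives a map
$$a:C(M)\to M/\mathfrak nM\to V_m .$$
A map from $C(M)$ to a module is determined on $H^0$, so $a\theta_M=a$. Regard $a$ as a map $\mathcal K(M)\to V_m$. Then $\Gamma(a)\eta_M=\mathrm{id}$, so $\Gamma(a)$ is invertible by Proposition 3.2.

We construct a map in the other direction. Put $\omega=\Lambda^d\mathfrak n$. By Serre duality, $(-)\otimes\omega[d]$ is right adjoint to $\Gamma$. The unit
$$\sigma:V_m\to M\otimes\omega[d]$$
satisfies $\Gamma(\sigma)\ne0$, since $\Gamma(\sigma)$ is split injective.

Put $Y_0=V_m\otimes\omega^{-1}$. The algebra $\mathfrak n$ acts trivially on $V_m$, so the lowest cohomology of $C(Y_0)[-d]$ is $V_m$, in degree zero. Let $j:V_m\to C(Y_0)[-d]$ be the resulting map. Maps with this source and target are determined on $H^0$, so $\theta_{Y_0}[-d]\,j=j$.

Twisting $\sigma$ gives $\sigma':Y_0[-d]\to M$. Define
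$$a'=C(\sigma')\circ j:V_m\longrightarrow C(M).$$
By naturality, $\theta_Ma'=a'$, so $a'$ maps into $\mathcal K(M)$. The composite of $a'$ with the projection $C(M)\to M\otimes\omega[d]$ is $\pm\sigma$. Hence $\Gamma(a')\ne0$, and so $aa'\neq0$.

Since $V_m$ is simple, $aa'$ is invertible. Therefore
$$\mathcal K(M)=V_m\oplus Y_1,\qquad \Gamma Y_1=0,$$
with $a$ as the first projection. By adjunction, the component $M\to Y_1$ of $M\to\mathcal K(M)$ is zero. But $M\to H^0\mathcal K(M)$ is surjective. So $H^0Y_1=0$, which proves the first assertion.

For any $G$-module $Y$, Frobenius reciprocity and the first assertion give
$$\begin{aligned}
\operatorname{Hom}_G(Y^{(1)},\operatorname{End}_{G_1}M)
&\cong\operatorname{Hom}_P(M\otimes Y^{(1)},V_m)\\
&\cong\operatorname{Hom}_P(V_m\otimes Y^{(1)},V_m)\\
&\cong\operatorname{Hom}_P(Y,k)=\operatorname{Hom}_G(Y,k).
\end{aligned}$$
Comparing dimensions, every $G$-map $Y^{(1)}\to\operatorname{End}_{G_1}M$ lands in the scalars. Taking $Y^{(1)}=\operatorname{End}_{G_1}M$ proves the second assertion. ∎

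## 4. The upper bounds

Define a $G$-stable two-sided ideal of $u$ by
$$\mathfrak a=\bigcap_{m\geq0}\operatorname{Ann}_u(\nabla_m).$$

**Proposition 4.1.** *We have $\varepsilon_\lambda\mathfrak a^{d+1}=0$.*

*Proof. Step 1: for every $G$-module $M$, the image of $\mathfrak aM$ in $\theta(M/\mathfrak nM)$ is zero.*

Over $P_1$, the module $\theta(M/\mathfrak nM)$ is a sum of copies of $V$. So it has the form $V\otimes Y^{(1)}$ for a $P$-module $Y$.

For large $m$, the bundle associated with $Y^*\otimes k_{m\nu}$ is globally generated. Dualizing, we embed $Y$ in $k_{m\nu}\otimes Y'$ for some $G$-module $Y'$. Thus $\theta(M/\mathfrak nM)$ embeds in $V_m\otimes Y'^{(1)}$.

By Frobenius reciprocity, the resulting map $M\to V_m\otimes Y'^{(1)}$ factors through a $G$-map $M\to\nabla_m\otimes Y'^{(1)}$. The last module is killed by $\mathfrak a$. This proves Step 1.

*Step 2: if $M$ is a $G$-module projective over $G_1$, there is a natural $L$-isomorphism*
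$$H_j(\mathfrak n,M)\cong\Lambda^j(\mathfrak n^{(1)})\otimes M/\mathfrak nM. \tag{3}$$

The algebra $U(\mathfrak n)$ is free over its $p$-center $\operatorname{Sym}(\mathfrak n^{(1)})$. So the Koszul complex $U(\mathfrak n)\otimes\Lambda^\bullet(\mathfrak n^{(1)})$ is an $L$-equivariant resolution of $u(\mathfrak n)$ by bimodules that are free on each side. It gives
$$\operatorname{Tor}^{U(\mathfrak n)}_j(k,u(\mathfrak n))=\Lambda^j(\mathfrak n^{(1)}),$$
with trivial right $\mathfrak n$-action. Since $M$ is projective over $u(\mathfrak n)$, tensoring with $M$ over $u(\mathfrak n)$ gives (3).

The Lie algebra $\mathfrak l$ acts trivially on $\mathfrak n^{(1)}$. Consequently, a map between such modules that is zero on $H^0\mathcal K$ is zero on all the cohomology of $\mathcal K$.

*Step 3.* Choose a $G_1$-projective $G$-module $M_0=\varepsilon_\lambda M_0$ on which $\varepsilon_\lambda u$ acts faithfully. For example, take $\varepsilon_\lambda(M'\otimes\mathrm{St}\otimes\mathrm{St}^*)$, where $u$ acts faithfully on the $G$-module $M'$.

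Give $\mathfrak a$ the adjoint action. Put $M_{i+1}=\mathfrak a\otimes M_i$, and let $f_i:M_{i+1}\to M_i$ be the action map. These are $G$-maps between $G_1$-projective modules. The composite $f=f_0\cdots f_d$ has image $\mathfrak a^{d+1}M_0$.

By Steps 1 and 2, each $\mathcal K(f_i)$ is zero on cohomology. The ghost lemma gives $\mathcal K(f)=0$. Hence
$$\eta_{M_0}f=\Gamma\mathcal K(f)\,\eta_{M_{d+1}}=0.$$
Proposition 3.2 now gives $f=0$. ∎

**Proposition 4.2.** *Let $G_1\subset H\subset G$ be a closed subgroup scheme. Every $z\in J(H)$ kills every $H$-module annihilated by $\mathfrak a$.*

*Proof.* Put $H'=H/G_1$. For an $H'$-module $Y$, Proposition 3.3 gives $\operatorname{End}_H(\nabla_m\otimes Y)=\operatorname{End}_{H'}(Y)$. Thus
$$z_{\nabla_m\otimes Y}=\mathrm{id}\otimes\zeta^m_Y$$
for some $\zeta^m\in Z(\operatorname{Rep}H')$, where $m$ is an index. The element $z$ acts nilpotently on each module. By Schur's lemma, $\zeta^m$ kills all simple modules.

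Let $E=\nabla(\nu)^{(1)}$, realized as the space of $p$-th powers in $\nabla(p\nu)$. Multiplication of sections is a $G$-map
$$\nabla_m\otimes E\longrightarrow\nabla_{m+1}.$$
It is injective on $v\otimes E$ for each $v\ne0$. Tensor this map with $Y$, apply naturality of $z$, and restrict to $v\otimes E\otimes Y$. We obtain
$$\zeta^m_{E\otimes Y}=\mathrm{id}_E\otimes\zeta^{m+1}_Y.$$
By induction, $\zeta^m$ kills $E^{\otimes i}\otimes S$ for all $i$ and all simple $S$.

We claim that the kernel of $G$ on $\nabla(\nu)$ is exactly its center. The center acts trivially because $\nu\in\mathbb Z\Phi$. Let $K$ be the kernel in the adjoint group $G_{\rm ad}$. By very ampleness, $K$ acts trivially on $G/P$.

Since $\Phi$ is irreducible and $P\neq G$, every root is $W$-conjugate to a weight of $\mathfrak g/\mathfrak p$. Since $K$ is normal, it follows that $\operatorname{Lie}K$ contains no root space, and that every root is trivial on $K\cap T_{\rm ad}$. So $K\cap T_{\rm ad}=1$ and $\operatorname{Lie}K=0$. Thus $K$ is étale and normal, hence central, hence trivial.

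Lemma 2.2, applied to $H'\subset G/G_1$, now gives $\zeta^m=0$. In particular, $z$ kills
$$\operatorname{Ind}_{G_1}^H\nabla_m=\nabla_m\otimes k[H/G_1]$$
for every $m$.

Finally, suppose $\mathfrak aM=0$. The $u$-module $u/\mathfrak a$ embeds in a finite sum of modules $\nabla_m$. So $M|_{G_1}$ is a subquotient of such a sum. The functor $\operatorname{Ind}_{G_1}^H$ is exact, because $H/G_1$ is affine. Therefore $z$ kills $\operatorname{Ind}_{G_1}^HM$, which contains $M$. ∎

**Corollary 4.3.** *For every such $H$, we have $\varepsilon_\lambda J(H)^{d+1}=0$.*

*Proof.* Let $M=\varepsilon_\lambda M$ be an $H$-module. The subspaces $\mathfrak a^iM$ are $H$-submodules. By Proposition 4.2, $J(H)$ maps $\mathfrak a^iM$ into $\mathfrak a^{i+1}M$. Now apply Proposition 4.1. ∎

Taking $H=G$ proves **Theorem A(2)**.

For $H=G_r$ or $G_rT$, decompose $\operatorname{Rep}H$ using the idempotents $\varepsilon_\lambda$. Corollary 4.3 treats the summands with $\Phi_\lambda\ne\Phi$. By (F3), the others are equivalent to $\operatorname{Rep}G_{r-1}$ or $\operatorname{Rep}G_{r-1}T$, respectively. These categories are semisimple when $r=1$. Induction gives $J(H)^{N+1}=0$.

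If $p<h$, every $\Phi_\lambda$ is nonempty. Then always $d\le N-1$, and the same argument gives $J(H)^N=0$. This proves the vanishing assertions of **Theorem B**.

## 5. Sharpness

If $p=h$, the group has type $A$. So for the nonvanishing assertions we may assume that either $G=\mathrm{GL}_n$, or $G$ is simple and $p>h$. For $\mathrm{GL}_n$, take $\rho=(n-1,\dots,0)$. We use Harish-Chandra central elements, as in [MR, BG], and detect their products by a partial trace.

Let $\mathcal S=\operatorname{Sym}_{\mathbb Z_p}(X^\vee\otimes\mathbb Z_p)$, viewed as polynomial functions on $X$. The Harish-Chandra isomorphism holds integrally in our two cases: each $f\in\mathcal S^W$ comes from an invariant element $z_f\in U(\mathfrak g_{\mathbb Z_p})$ acting on $\Delta_{\mathbb Z_p}(\mu)$ by $f(\mu+\rho)$.

For $\mathrm{GL}_n$, the Capelli elements provide these lifts. For $p>h$, the algebra $\mathcal S^W$ is generated in degrees at most $h$. In these degrees, invariants are $\mathbb Z_p$-combinations of restrictions of the trace polynomials $x\mapsto\operatorname{tr}_Y(x^j)$, using the Killing form. Symmetrization and induction on the degree then provide the lifts.

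Put
$$D=\prod_{\alpha>0}\alpha^\vee,\qquad D^I=\prod_{\alpha\in\Phi^+\setminus\Phi_I}\alpha^\vee .$$
For $\varphi\in\mathcal S^{W_I}$, define the usual Gysin operator by
$$\pi(\varphi)(x)=\sum_{w\in W_I\backslash W}\frac{\varphi(wx)}{D^I(wx)}.$$
This is a polynomial, and it lies in $\mathcal S$ by Gauss's lemma. The operator $\pi$ lowers degree by $d$.

**Proposition 5.1.** *Suppose there are $W_I$-invariant linear forms $l_1,\dots,l_d\in\mathcal S$ with $\pi(l_1\cdots l_d)\in\mathbb Z_p^\times$. Then there are $d$ nilpotent $G$-invariant elements of $\varepsilon_\lambda u$ whose product acts nontrivially on every block $b\subset W\cdot\lambda+pX$.*

*Proof.* Choose $\xi\equiv\lambda+\rho\pmod{pX}$ with $\langle\xi,\alpha^\vee\rangle=0$ for $\alpha\in I$. Then $D^I(\xi)$ is a unit. By (2), both $\xi$ and its class modulo $p$ have stabilizer $W_I$.

Choose $g\in\mathcal S^{W_I}$ such that, modulo $p$, we have $g(\xi)=1$ and $g(w\xi)=0$ for $w\notin W_I$. For example, multiply the $W_I$-translates of an interpolating polynomial. Put
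$$f_i=\sum_{w\in W/W_I}w\bigl(g^2\,(l_i-l_i(\xi))\bigr)\in\mathcal S^W,\qquad f=f_1\cdots f_d .$$
Modulo $p$ and terms of degree at least two in $x$, we have
$$f_i(\xi+x)\equiv l_i(x). \tag{4}$$
In particular, the element $\varepsilon_\lambda z_{f_i}$ of $u$ kills every simple module. So it is nilpotent.

Suppose that $z_f$ acts as zero on the block $b$. The block decomposition lifts to $\mathbb Z_p$, by lifting central idempotents in generalized Schur algebras. Let $1_b$ be the lifted projector.

Choose $\mu\in b\cap(\lambda+pX)$, and a strictly dominant $y\in pX$ with
$$\xi+y\in\mu+\rho+p\mathbb Z\Phi .$$
For a $G_{\mathbb Z_p}$-lattice $Y$, consider the endomorphism $1_bz_f$ of $\Delta_{\mathbb Z_p}(y-\rho)\otimes Y$. Its partial trace over $Y$ is an endomorphism of the Weyl module, hence a scalar $\tau(Y)$. Our assumption gives $\tau(Y)\in p\mathbb Z_p$.

Compute the full trace over $\mathbb Q_p$ and divide by the rank of the Weyl module. The formulas of Brauer and Weyl give
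$$\tau(Y)=\sum_\gamma(\operatorname{rank}Y_\gamma)\,\frac{f(y+\gamma)D(y+\gamma)}{D(y)},$$
where the sum is over those $\gamma$ with $y+\gamma\in W(b+\rho)$.

The orbit sum of $\xi$ is an integral combination of characters of lattices. Each weight $y+w^{-1}\xi$ is conjugate to $\xi+wy\in\mu+\rho+p\mathbb Z\Phi$. So, by (F1), it lies in $W(b+\rho)$ whenever $D$ is nonzero on it. The coroots of $\Phi_I$ vanish on $\xi$. Thus the same combination of the numbers $\tau(Y)$ equals
$$\sum_{w\in W_I\backslash W}\frac{f(\xi+wy)D(\xi+wy)}{D(wy)}=\pi(\varphi)(y),\qquad \varphi(x)=f(\xi+x)D^I(\xi+x).$$
Since $y\in pX$, equation (4) gives
$$\pi(\varphi)(y)\equiv\pi(\varphi)(0)\equiv D^I(\xi)\,\pi(l_1\cdots l_d)\not\equiv0\pmod p.$$
This is a contradiction. ∎

We check the hypothesis in the three cases of Theorem A(3).

**(i)** Here $I=\varnothing$, so $p\geq h$. For $p>h$, the number $\pi(D)=|W|$ is a unit. For $\mathrm{GL}_n$, we have $\pi(x_1^{n-1}x_2^{n-2}\cdots x_{n-1})=1$.

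**(ii)** Let $l$ be the sum of the fundamental coweights outside $I$. The Borel–Hirzebruch degree formula, for the partial flag variety of the dual group, gives
$$\pi(l^d)=d!\prod_{\alpha\in\Phi^+\setminus\Phi_I}\frac{\langle\alpha,l\rangle}{\operatorname{ht}\alpha}.$$
This is a unit when $p>\max(h,d)$, because $1\le\langle\alpha,l\rangle\le\operatorname{ht}\alpha<h$.

**(iii)** For $\mathrm{GL}_3$, the remaining case is $|I|=1$. One coordinate $x_i$ is then $W_I$-invariant, and $\pi(x_i^2)=1$.

This proves **Theorem A(3)**.

If $p\ge h$, the weight $\lambda=0$ has $I=\varnothing$. Nilpotent $G$-invariant elements of $u$ belong to $J(H)$ for every $H\supset G_1$, and $u$ acts faithfully on $\operatorname{Rep}H$. Thus case (i) gives $J(H)^N\neq0$. This completes the proof of **Theorem B**.

## 6. Arbitrary characteristic

We now prove Theorem A(1). Let $G$ be simple and simply connected, let $p$ be arbitrary, and let $b$ be a block with $s=0$.

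**Lemma 6.1.** *There is an integer $n_0$, depending only on $\Phi$ and $p$, such that $J_b$ kills every module in $b$ that is semisimple over $G_{n_0}$.*

*Proof.* Let $z\in J_b$. For restricted $\lambda$, the functor $Y\mapsto L(\lambda)\otimes Y^{(1)}$ is fully faithful. So we can write
$$z_{L(\lambda)\otimes Y^{(1)}}=\mathrm{id}\otimes\zeta^\lambda_Y,$$
where $\zeta^\lambda$ is a central element for $G/G_1\cong G$. It kills simple modules, by Steinberg's tensor product theorem.

Regard $E_{\lambda\mu}=\operatorname{Ext}^1_{G_1}(L(\lambda),L(\mu))$ as a module for $G/G_1\cong G$. For an injective rational $G$-module $Q$, the Hochschild–Serre spectral sequence gives an isomorphism
$$\operatorname{Ext}^1_G\bigl(L(\lambda)\otimes Y'^{(1)},\,L(\mu)\otimes Q^{(1)}\bigr)\cong\operatorname{Hom}_G(Y',E_{\lambda\mu}\otimes Q),$$
natural in $Y'$ and $Q$. A central element acts in the same way on an Ext group through either argument. Embed $Y$ in $Q$, and apply this to the inclusion of $Y'=E_{\lambda\mu}\otimes Y$. We obtain
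$$\zeta^\lambda_{E_{\lambda\mu}\otimes Y}=\mathrm{id}\otimes\zeta^\mu_Y. \tag{5}$$

Join two restricted weights $\lambda,\mu$ by an edge when $E_{\lambda\mu}\neq0$. This relation is symmetric, by contravariant duality.

Fix a restricted $\lambda\ne(p-1)\rho$. Some edge in its connected component carries a module with a nonzero weight. Otherwise, the $G_1T$-block of $\lambda$ would consist of restricted weights only. It would then be finite, contrary to (F2).

Take a closed walk from $\lambda$ through such an edge. Let $E$ be the tensor product of the modules along this walk. Then $G$ acts nontrivially on $E$, and (5) gives
$$\zeta^\lambda_{E\otimes Y}=\mathrm{id}\otimes\zeta^\lambda_Y.$$
Thus Lemma 2.2 applies to $\zeta^\lambda$ and $E$. The kernel $K$ of $G$ on $E$ is a finite normal subgroup scheme. So it lies in $Z(G)G_r$ for some $r$. Choose one $r$ that works for all the finitely many $\lambda$.

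Let $\mu$ be $p^r$-restricted. Let $Y$ be indecomposable, with a simple submodule $S$. Then
$$L(\mu)\otimes Y^{(r)}\subset(Y\otimes S^*)^{(r)}\otimes\bigl(L(\mu)\otimes S^{(r)}\bigr).$$
On the right, $K$ acts trivially on the first factor, and the second factor is simple. By Lemma 2.2, $\zeta^\lambda$ kills $L(\mu)\otimes Y^{(r)}$. Hence $z$ kills $L(\lambda+p\mu)\otimes Y^{(r+1)}$.

Every $G_{r+1}$-semisimple module in $b$ is a sum of modules of this form. So we may take $n_0=r+1$. ∎

**Nilpotence.** The $G_{n_0}$-socle filtration of a $G$-module is $G$-stable. By Lemma 6.1, $J_b^t=0$, where $t$ is the Loewy length of $\operatorname{Dist}(G_{n_0})$. There are only finitely many bad primes. Together with A(2), this gives a bound depending only on $\Phi$.

**The annihilator.** We use central elements built from integrals, in the manner of [Ha]. Let $n\ge n_0$ and $A=\operatorname{Dist}(G_n)$. A nonzero integral $\int\in A^*$ defines a nondegenerate form $(x,y)\mapsto\int xy$. This form is $G$-invariant, because the integrals form a line and $G$ has no nontrivial characters.

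For a $p^n$-restricted weight $\mu\in b$, define $s_\mu\in A$ by
$$\int s_\mu x=\operatorname{tr}(x,L(\mu))\qquad(x\in A).$$
The element $s_\mu$ is nonzero and $G$-invariant, so it defines an element of $Z(\operatorname{Rep}G)$. It is killed by $\operatorname{Ann}_AL(\mu)$. Hence its image in any $G_n$-module is a sum of copies of $L(\mu)$.

It follows that $s_\mu$ kills every indecomposable injective $A$-module except the injective hull of $L(\mu)$. Since $A$ is self-injective and $s_\mu\neq0$, it acts nontrivially on that hull. The injective hull of $L(\mu)$ as a rational $G$-module lies in $b$ and is injective over $G_n$. So the component of $s_\mu$ in $Z_b$ is nonzero.

These components are linearly independent, because their images lie in different isotypic parts of the $G_n$-socle. They are annihilated by $J_b$, by Lemma 6.1. Their number tends to infinity with $n$, because $b$ is infinite. Thus the annihilator of $J_b$ is infinite-dimensional, and so is $J_b$.

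Finally, $J_b$ is cut out of the countable product $\prod_{\mu\in b}\operatorname{End}T(\mu)$, over the indecomposable tilting modules, by linear equations that each involve finitely many coordinates. It is therefore the dual of a space of countable dimension. Being infinite-dimensional, it is isomorphic to $k^{\mathbb N}$. This completes the proof of **Theorem A**. ∎

## References

- [AJS] H. H. Andersen, J. C. Jantzen, W. Soergel, *Representations of quantum groups at a p-th root of unity and of semisimple groups in characteristic p: independence of p*, Astérisque 220 (1994).
- [BBSV] R. Bezrukavnikov, P. Boixeda Alvarez, P. Shan, E. Vasserot, *A geometric realization of the center of the small quantum group*, preprint (2022).
- [BG] K. A. Brown, I. Gordon, *The ramification of centres: Lie algebras in positive characteristic and quantised enveloping algebras*, Math. Z. 238 (2001).
- [BKR] T. Bridgeland, A. King, M. Reid, *The McKay correspondence as an equivalence of derived categories*, J. Amer. Math. Soc. 14 (2001).
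- [BL] R. Bezrukavnikov, A. Lachowska, *The small quantum group and the Springer resolution*, arXiv:math/0609819.
- [BMR] R. Bezrukavnikov, I. Mirković, D. Rumynin, *Singular localization and intertwining functors for reductive Lie algebras in prime characteristic*, Nagoya Math. J. 184 (2006).
- [Do] S. Donkin, *The blocks of a semisimple algebraic group*, J. Algebra 67 (1980).
- [GM] A. Giaquinto, M. Mastnak, *Jones–Wenzl kernels, compression, and the center of the Temperley–Lieb algebra*, arXiv:2607.12247.
- [Ha] W. J. Haboush, *Central differential operators on split semisimple groups over fields of positive characteristic*, Lecture Notes in Math. 795 (1980), 35–85.
- [J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.
- [LQ] A. Lachowska, Y. Qi, *The center of small quantum groups II: singular blocks*, arXiv:1703.02457.
- [MR] I. Mirković, D. Rumynin, *Centers of reduced enveloping algebras*, Math. Z. 231 (1999).
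- [NPV] D. K. Nakano, B. J. Parshall, D. C. Vella, *Support varieties for algebraic groups*, J. Reine Angew. Math. 547 (2002).
- [Ri] S. Riche, *Koszul duality and modular representations of semisimple Lie algebras*, Duke Math. J. 154 (2010).
- [STWZ] L. Sutton, D. Tubbenhauer, P. Wedrich, J. Zhu, *SL₂ tilting modules in the mixed case*, arXiv:2105.07724.
- [To] B. Totaro, *Hodge theory of classifying stacks*, Duke Math. J. 167 (2018).
- [TW] D. Tubbenhauer, P. Wedrich, *The center of SL₂ tilting modules*, arXiv:2004.10146.
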